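\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Res}{\mathrm{Res}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A short proof of the Bourgain--Garaev bound\\ for sums of reciprocals in prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorem of Bourgain and Garaev on the number of solutions of
$$
x_1^{-1}+\ldots+x_k^{-1}=x_{k+1}^{-1}+\ldots+x_{2k}^{-1}
$$
in an arbitrary interval $I$ modulo a prime. The proof replaces their factor $|I|^{o(1)}$ by $C^k$, with $C$ absolute. We also prove their optimal bound for very short intervals without algebraic number theory.
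\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $\F_p$ be the field with $p$ elements, and write $e_p(z)=e^{2\pi iz/p}$. An interval is a set $I=\{a+1,\ldots,a+N\}\subset\F_p$ with $a\in\Z$ and $1\le N\le p$. Terms with a zero denominator are always left out. For $A\subset\F_p$, let $J_{2k}(A)$ count the solutions of
\begin{equation}
\label{eqn:main}
x_1^{-1}+\ldots+x_k^{-1}=x_{k+1}^{-1}+\ldots+x_{2k}^{-1}
\end{equation}
with all $x_i\in A$, and let $k(A^{-1})$ be the set of values of the left hand side.

Bourgain~\cite{B} proved that $|k(I^{-1})|>p^{-\delta}\min\{|I|^2,p\}$ for a suitable $k=k(\delta)$. The principal result of Bourgain and Garaev~\cite[Theorem~1]{BG} makes this quantitative: for fixed $k$,
\begin{equation}
\label{eqn:BG}
J_{2k}(I)<\Bigl(|I|^{2k^2/(k+1)}+\frac{|I|^{2k}}{p}\Bigr)|I|^{o(1)}.
\end{equation}
Theirs is the only proof of~\eqref{eqn:BG} known to us. As in the method of Burgess, it covers $I$ by short progressions $\{x+vy:\ 1\le y\le Y\}$. The difficulty is that many pairs $(x,v)$ may have the same ratio $x/v$. To deal with it, Bourgain and Garaev quote a bound for the multiplicative energy of two intervals~\cite{ACZ,FI}, select a set of good differences $v$, and split the values of $x$ dyadically for each such $v$. Long intervals are then treated by a separate subdivision.

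Our purpose is to show that these four steps can be dropped. We retain from~\cite{BG} the progressions and a count of roots of a polynomial. We then apply H\"older's inequality once, dividing the term of each pair $(x,v)$ by the number of pairs with the same ratio. Every ratio is thereby counted exactly once. The cost is a moment of the multiplicities of order at most $4/3$, and this is easy to bound because pairs with a common ratio lie on a line.

Moments of order below $2$ were recently used by Kerr, Punch and Trudgian~\cite{KPT} to remove the logarithm from the Burgess bound. Our Lemma~\ref{lem:ratios} is a version of their Lemma~2.2 for intervals in arbitrary position. In their setting the size of the inner sum depends only on $x/v$; in ours this is true only of its mean value, which is the reason for the weights. A related grouping by ratios, after Minkowski's inequality, appears in a fourth moment estimate of Zhi~\cite{Zhi}.

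We also simplify the proof of~\cite[Theorem~4]{BG}, the other bound of that paper which holds for all $k$ and for intervals in any position.

The results are stated in section~2. Sections~3--5 contain one lemma each, the theorems are proved in section~6, and section~7 contains some comments. The proof of~\eqref{eqn:BG} consists of sections~3, 4 and~6.1.

\section{Statement of results}

Our main result contains~\eqref{eqn:BG}.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ such that for every prime $p$, every interval $I\subset\F_p$ and every positive integer $k$,
$$
J_{2k}(I)\le C^k\Bigl(|I|^{2k^2/(k+1)}+\frac{|I|^{2k}}{p}\Bigr).
$$
\end{theorem}

If $0\notin I$, then $|k(I^{-1})|\,J_{2k}(I)\ge|I|^{2k}$ by the Cauchy--Schwarz inequality. This gives

\begin{corollary}
For every interval $I\subset\F_p^*$ and every positive integer $k$,
$$
|k(I^{-1})|\ge\tfrac12C^{-k}\min\{|I|^{2k/(k+1)},\,p\}.
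$$
\end{corollary}

The next statement is~\cite[Theorem~4]{BG}, with the constant $1/4$ given in Remark~1 there.

\begin{theorem}
\label{thm:short}
Let $k$ be fixed and let $I\subset\F_p$ be an interval with $|I|<p^{1/(4k^2)}$. Then
$$
J_{2k}(I)<|I|^{k+o(1)}.
$$
\end{theorem}

As usual, this means that $J_{2k}(I)\le c(k,\varepsilon)|I|^{k+\varepsilon}$ for every $\varepsilon>0$. The original proof factors ideals in a number field and builds a nested system of arithmetic progressions, within an induction on $k$. The function field analogue of Shparlinski and Zumalac\'arregui~\cite{SZ} follows the same plan. We keep the opening step with resultants and replace the rest by a count of matrices of greatest common divisors.

\section{Preliminaries}

Equation~\eqref{eqn:main} is homogeneous, and any $2k-1$ of its variables determine the remaining one. Hence
\begin{equation}
\label{eqn:trivial}
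J_{2k}(vA)=J_{2k}(A)\quad(v\in\F_p^*),\qquad J_{2k}(A)\le|A|^{2k-1}.
\end{equation}
For a function $w:\F_p\to[0,\infty)$, orthogonality gives
\begin{equation}
\label{eqn:orth}
\frac1p\sum_{n=0}^{p-1}\Bigl|\sum_{u}w(u)e_p(nu^{-1})\Bigr|^{2k}=\sum w(x_1)\cdots w(x_{2k}),
\end{equation}
where the last sum is over all solutions of~\eqref{eqn:main} in $\F_p^*$.

The following observation comes from~\cite[Section~3]{BG}. We include its proof.

\begin{lemma}
\label{lem:roots}
Let $1\le Y<p$ be an integer and put $E(z)=J_{2k}(\{z+1,\ldots,z+Y\})$. Then for any $\cZ\subset\F_p$,
$$
\sum_{z\in\cZ}E(z)\le k^{2k}Y^k|\cZ|+2kY^{2k}.
$$
\end{lemma}

\begin{proof}
Write $x_j=z+y_j$ with $1\le y_j\le Y$. At most $k^{2k}Y^k$ tuples $(y_1,\ldots,y_{2k})$ take $k$ or fewer distinct values, and each contributes at most $|\cZ|$. In any other tuple some $y_i$ occurs only once. Clearing denominators in~\eqref{eqn:main} shows that $z$ is a root of
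$$
\sum_{j=1}^{2k}\pm\prod_{l\ne j}(Z+y_l)\in\F_p[Z].
$$
This polynomial does not vanish at $-y_i$, so it has fewer than $2k$ roots.
\end{proof}

\section{Congruences}

For a box with a corner at the origin, the next lemma is contained in~\cite[Lemma~2.2]{KPT}, where it is deduced from a lemma of~\cite{Bag}. We apply the same idea to differences of points.

\begin{lemma}
\label{lem:ratios}
Let $a,N,V$ be integers with $1\le V\le N$ and $4NV\le p$, and let
$$
\cB=\{(x,v)\in\Z^2:\quad a-N<x\le a+N,\quad 1\le v\le V\}.
$$
For $z\in\F_p$ let $r(z)$ be the number of points of $\cB$ with $x\equiv zv\pmod p$. Then
$$
\sum_{z\in\F_p}r(z)^{4/3}\le24NV.
$$
\end{lemma}

\begin{proof}
Any difference $(b,h)$ of two points counted by $r(z)$ satisfies $b\equiv zh\pmod p$. If $(b',h')$ is another such difference, then $bh'-b'h$ is a multiple of $p$ of absolute value less than $4NV$, and so is zero. Thus the points counted by $r(z)$ lie on a line.

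If $r(z)>m\ge1$, then the two closest of these points differ by a non-zero vector $(b,h)$ with
$$
|b|\le2N/m,\qquad 0\le h\le V/m.
$$
Here $h\ne0$, since otherwise $p\mid b$ and $b=0$. Hence $m\le V\le N$, and $(b,h)$ determines $z$. The number $D_m$ of $z$ with $r(z)>m$ therefore satisfies
$$
D_m\le\Bigl(\frac{4N}{m}+1\Bigr)\frac Vm\le\frac{5NV}{m^2}\qquad(1\le m\le V),
$$
and $D_m=0$ for $m>V$. Also $D_0\le|\cB|=2NV$. Since $r^{4/3}\le\frac43\sum_{0\le m<r}(m+1)^{1/3}$, we get
\[
\sum_zr(z)^{4/3}\le\frac43\Bigl(2+5\sum_{m\ge1}\frac{(m+1)^{1/3}}{m^2}\Bigr)NV\le24NV.\qedhere
\]
\end{proof}

\section{Symmetric matrices}

This section is needed only for Theorem~\ref{thm:short}. The lemma is a special case of Shearer's inequality~\cite{CGFS}, and we prove it directly.

\begin{lemma}
\label{lem:matrices}
Let $\cG$ be a set of symmetric $s\times s$ matrices with ones on the diagonal. Suppose that for each $i$ at most $R$ vectors occur as the $i$-th row of a member of $\cG$. Then $|\cG|\le R^{s/2}$.
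\end{lemma}

\begin{proof}
Call the entries of a row which precede the diagonal its left part. For $G\in\cG$, let $n_i(G)\ge1$ be the number of occurring $i$-th rows which have the same left part as the $i$-th row of $G$. Put $n(G)=n_1(G)\cdots n_s(G)$.

A member of $\cG$ is determined by its $s$ left parts, and the sum of $n_i$ over all possible $i$-th left parts is at most $R$. Hence $\sum_Gn(G)\le R^s$.

Now build a random matrix from the top row down. The first $i-1$ rows prescribe, by symmetry, the left part of the $i$-th. Choose uniformly among the occurring $i$-th rows with this left part, and stop if there are none. Each $G\in\cG$ is obtained with probability $1/n(G)$, so $\sum_G1/n(G)\le1$. The Cauchy--Schwarz inequality now gives $|\cG|^2\le R^s$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:short}}

In both proofs $I=\{a+1,\ldots,a+N\}$.

\subsection{Proof of Theorem~\ref{thm:main}}

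Put $M=\min\{k^{-2}N^{2k/(k+1)},\,p\}$. Since $2k-2k/(k+1)=2k^2/(k+1)$, it is enough to show that
\begin{equation}
\label{eqn:goal}
J_{2k}(I)\le k\,24^{2k}\,\frac{N^{2k}}{M}.
\end{equation}
For $M<4N$ this follows from~\eqref{eqn:trivial}. So let $M\ge4N$, which forces $k\ge2$, and put
$$
V=\lfloor M/(4N)\rfloor,\qquad Y=\lfloor N/V\rfloor.
$$
Then $1\le V\le N$, $4NV\le p$ and $Y\le N<p$, so both Lemma~\ref{lem:roots} and Lemma~\ref{lem:ratios} apply. We use their notation. Since $Y\ge N/(2V)\ge N^2/M\ge k^2N^{2/(k+1)}$, we have
\begin{equation}
\label{eqn:parameters}
Y^k\ge k^{2k}M,\qquad NV\ge M/8.
\end{equation}

For $(x,v)\in\cB$ let
$$
S_{x,v}(n)=\sum_{y=1}^{Y}e_p\bigl(n(x+vy)^{-1}\bigr).
$$
By~\eqref{eqn:orth} and homogeneity,
\begin{equation}
\label{eqn:mean}
\frac1p\sum_{n=0}^{p-1}|S_{x,v}(n)|^{2k}=E(x/v).
\end{equation}
Let $w(u)$ be the number of representations $u\equiv x+vy\pmod p$ with $(x,v)\in\cB$ and $1\le y\le Y$. Since $VY\le N$, each $u\in I$ has a representation for every choice of $v$ and $y$. Thus $w\ge VY$ on $I$, and~\eqref{eqn:orth} gives
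$$
(VY)^{2k}J_{2k}(I)\le\frac1p\sum_{n=0}^{p-1}\Bigl|\sum_{(x,v)\in\cB}S_{x,v}(n)\Bigr|^{2k}.
$$
By H\"older's inequality,
$$
\Bigl|\sum_{(x,v)\in\cB}S_{x,v}(n)\Bigr|^{2k}\le
\Bigl(\sum_{(x,v)\in\cB}r(x/v)^{\frac1{2k-1}}\Bigr)^{2k-1}
\sum_{(x,v)\in\cB}\frac{|S_{x,v}(n)|^{2k}}{r(x/v)}.
$$
The sum in parentheses equals $\sum_zr(z)^{2k/(2k-1)}$. As $k\ge2$, it is at most $24NV$ by Lemma~\ref{lem:ratios}. By~\eqref{eqn:mean}, the average over $n$ of the last sum is exactly $\sum_{z\in\cZ}E(z)$, where $\cZ=\{z:\ r(z)>0\}$ has at most $2NV$ elements. Lemma~\ref{lem:roots} therefore yields
$$
(VY)^{2k}J_{2k}(I)\le(24NV)^{2k-1}\bigl(2NVk^{2k}Y^k+2kY^{2k}\bigr).
$$
Dividing by $(VY)^{2k}$ and using~\eqref{eqn:parameters}, we obtain
$$
J_{2k}(I)\le24^{2k-1}N^{2k}\Bigl(\frac{2k^{2k}}{Y^k}+\frac{2k}{NV}\Bigr)\le24^{2k-1}(2+16k)\frac{N^{2k}}{M}.
$$
This implies~\eqref{eqn:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:short}}

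Implied constants may now depend on $k$, and we may suppose that $N$ is large in terms of $k$. Given a solution of~\eqref{eqn:main} in $I$, move all terms to one side and collect equal ones. The result is a relation
\begin{equation}
\label{eqn:reduced}
\frac{c_1}{a+y_1}+\ldots+\frac{c_s}{a+y_s}\equiv0\pmod p
\end{equation}
with $0\le s\le2k$, integers $0<|c_i|\le k$, and distinct integers $y_i\in[1,N]$. A value whose terms have cancelled occurred at least twice, so there are at most $k-s/2$ such values. Each relation thus comes from $O(N^{k-s/2})$ solutions. This settles $s=0$. It remains to show that, for fixed $s\ge1$ and $c_1,\ldots,c_s$, at most $N^{s/2+o(1)}$ tuples $y=(y_1,\ldots,y_s)$ with distinct entries satisfy~\eqref{eqn:reduced}.

To such a tuple attach the polynomial
$$
P_y(Z)=\sum_{i=1}^sc_i\prod_{j\ne i}(Z+y_j)\in\Z[Z].
$$
Then $p$ divides $P_y(a)$ but does not divide
\begin{equation}
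\label{eqn:value}
P_y(-y_i)=c_i\prod_{j\ne i}(y_j-y_i).
\end{equation}
So $P_y$ is not constant.

Following~\cite{BG}, we fix one of these polynomials, $P$, and compare each $P_y$ with it. The resultant $\Res(P,P_y)$ lies in the ideal $(P,P_y)$ of $\Z[Z]$, so evaluation at $a$ shows that it is a multiple of $p$. Let $m,n\le s-1$ be the two degrees. The coefficients of $P(NZ)$ and $P_y(NZ)$ are $O(N^{s-1})$, and the Sylvester determinant gives
$$
N^{mn}|\Res(P,P_y)|=|\Res(P(NZ),P_y(NZ))|\ll N^{(s-1)(m+n)}.
$$
Since $(s-1)(m+n)-mn\le(s-1)^2<4k^2$, we get $|\Res(P,P_y)|<p$, and the resultant vanishes. By Gauss's lemma, $P_y$ is divisible in $\Z[Z]$ by a non-constant primitive irreducible factor $Q$ of $P$. Up to sign there are fewer than $2k$ such factors. We fix $Q$ and count the tuples with $Q\mid P_y$.

We work with the integer values of $Q$ instead of its roots, as is done for products of shifted integers in~\cite{BGKS,HSW}. Put $q_i=|Q(-y_i)|$. This number divides~\eqref{eqn:value}, so $1\le q_i\le kN^{2k}$. Define a matrix $G(y)=(g_{ij})$ by
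$$
g_{ii}=1,\qquad g_{ij}=\gcd(q_i,\,y_j-y_i)\quad(i\ne j).
$$
It is symmetric, because $y_j-y_i$ divides $Q(-y_i)-Q(-y_j)$. Its $i$-th row consists of divisors of $q_i$, which depends only on $y_i$. By the divisor bound $\tau(q)\le q^{o(1)}$, this row takes at most $N^{1+o(1)}$ values. By Lemma~\ref{lem:matrices} there are at most $N^{s/2+o(1)}$ matrices $G(y)$.

Finally, since $q_i$ divides~\eqref{eqn:value}, it divides $c_i\prod_jg_{ij}$, a non-zero integer of absolute value at most $kN^{2k}$. So the matrix leaves $N^{o(1)}$ choices for $q_i$, and each of these leaves at most $2\deg Q$ choices for $y_i$. Every matrix thus comes from at most $N^{o(1)}$ tuples, and the required bound follows. \qed

\section{Comments}

The proof of Theorem~\ref{thm:main} also applies when each $x_i^{-1}$ in~\eqref{eqn:main} is replaced by $x_i^{-d}$, with $d$ a positive integer. The equation is still homogeneous. The trivial bound in~\eqref{eqn:trivial} and the number of roots in Lemma~\ref{lem:roots} are multiplied by at most $d$. The number of solutions is therefore at most
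$$
d\,C^k\Bigl(|I|^{2k^2/(k+1)}+\frac{|I|^{2k}}{p}\Bigr),
$$
which contains~\cite[Proposition~1]{BG}.

Theorems~\ref{thm:main} and~\ref{thm:short} supply the bounds for $J_{2k}$ from which the estimates for Kloosterman sums in~\cite[Theorems~10, 12 and~13]{BG} are derived. The last two of these also depend on Bourgain's estimate for multilinear exponential sums, which we do not simplify here.

\begin{thebibliography}{99}

\bibitem{ACZ} A. Ayyad, T. Cochrane and Z. Zheng, `The congruence $x_1x_2\equiv x_3x_4\pmod p$, the equation $x_1x_2=x_3x_4$, and mean values of character sums', {\it J. Number Theory} {\bf 59} (1996), 398--413.

\bibitem{Bag} G. K. Bagger, A. R. Booker, B. Kerr, K. McGown, V. Starichkova and T. Trudgian, `The determination of norm-Euclidean cyclic cubic fields', arXiv:2507.05862.

\bibitem{B} J. Bourgain, `More on the sum-product phenomenon in prime fields and its applications', {\it Int. J. Number Theory} {\bf 1} (2005), 1--32.

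\bibitem{BG} J. Bourgain and M. Z. Garaev, `Sumsets of reciprocals in prime fields and multilinear Kloosterman sums', {\it Izv. Math.} {\bf 78} (2014), 656--707; arXiv:1211.4184.

\bibitem{BGKS} J. Bourgain, M. Z. Garaev, S. V. Konyagin and I. E. Shparlinski, `Multiplicative congruences with variables from short intervals', arXiv:1210.6429.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, `Some intersection theorems for ordered sets and graphs', {\it J. Combin. Theory Ser. A} {\bf 43} (1986), 23--37.

\bibitem{FI} J. Friedlander and H. Iwaniec, `Estimates for character sums', {\it Proc. Amer. Math. Soc.} {\bf 119} (1993), 365--372.

\bibitem{HSW} W. Heap, A. Sahay and T. D. Wooley, `A paucity problem associated with a shifted integer analogue of the divisor function', arXiv:2108.00287.

\bibitem{KPT} B. Kerr, J. Punch and T. S. Trudgian, `Burgess' bounds with prime moduli', arXiv:2611.08816.

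\bibitem{SZ} I. E. Shparlinski and A. Zumalac\'arregui, `Sums of inverses in thin sets of finite fields', arXiv:1611.07647.

\bibitem{Zhi} Y. Zhi, `Five-term and higher congruences involving arbitrary sets and short intervals modulo a prime', arXiv:2608.15458.

\end{thebibliography}

\end{document}
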